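# A root-n estimator for second-price auction data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the bid distributions of $k$ asymmetric bidders from records that show only the winner and the price of a second-price auction. Assuming only independent, continuously distributed bids, we prove that a number of auctions polynomial in $k$ suffices on the effective support. The earlier guarantee for these data required regular densities and exponentially many auctions. The dependence of our bound on the accuracy is optimal up to a logarithm. For regular densities the estimator is asymptotically normal at the root-$n$ rate, and for $k\ge7$ it is minimax on the whole support up to a logarithm. It is computed in one pass through the ordered prices.

**Keywords:** autopsy data; competing risks; estimating equation; inverse probability weighting; second-price auction

## 1. Introduction

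Records of ascending and second-price auctions often contain just the winner and the price. Recovering the bidders' distributions from them is a basic task of empirical auction analysis (Athey and Haile [1]). The same data arise in reliability, when a machine that needs two working parts out of $k$ is inspected after it fails (Meilijson [8]).

Let $X_1,\dots,X_k$, $k\ge2$, be independent bids with continuous distribution functions $F_1,\dots,F_k$. The price $Y$ is the second largest bid, and the winner $W$ is the index of the largest. We observe independent copies $(Y_i,W_i)$, $i=1,\dots,n$. Write
$$H_j=\prod_{l\ne j}F_l,\qquad G_j(y)=P(Y\le y,\,W=j),\qquad G=\sum_jG_j,\qquad \bar G=1-G.$$
Then
$$dG_j=(1-F_j)\,dH_j,\qquad j=1,\dots,k. \tag{1}$$
For $k=2$ this is the right censoring model, and the Kaplan–Meier estimator [5] applies. For $k\ge3$ the bidder who set the price is hidden, and (1) is a coupled system that is singular at both ends of the support.

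Meilijson [8] proved identifiability, and Athey and Haile [1] brought his result to auctions. Brendstrup and Paarsch [3] proposed a semi-nonparametric estimator, and Komarova [6] gave a new identification proof and a consistent sieve estimator. For symmetric bidders the system reduces to one equation, and Menzel and Morganti [9] showed that the tails slow down the uniform rate.

The closest work is that of Cherapanamjeri, Daskalakis, Ilyas and Zampetakis [4]. For first-price data they obtained polynomial sample sizes on the *effective support*, the range of bids that the data reveal with non-negligible probability. For second-price data they assumed densities bounded above and below, and reached uniform accuracy $\varepsilon$ with $(1/\varepsilon)^{O(k)}$ auctions. Their polynomial second-price bounds require an analyst who can set reserve prices, as in Blum, Mansour and Morgenstern [2].

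This leaves two questions, which to our knowledge have remained open. Do passively observed second-price auctions admit a polynomial guarantee on the effective support? Can the asymmetric model be estimated nonparametrically at the root-$n$ rate, with a limit law? We answer both affirmatively.

Our starting point is the censored quantile regression estimator of Leng and Tong [7], which builds on Ying, Jung and Wei [12]. Their estimating equation uses the indicators that observations exceed a fitted threshold, weighted by the inverse censoring probability at that threshold. The weight depends on the unknown and makes the equation non-monotone. They freeze it at a trial value, solve the monotone problem that remains, and update it.

We carry both ingredients over. Freezing a single weight separates (1) into $k$ monotone equations, and a threshold equation then determines the weight. The new observation is that, on the square-root scale, an error in the frozen weight is never amplified. This removes the need for any regularity of the $F_j$.

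Section 2 defines the estimator and its algorithm. Section 3 states its finite-sample and asymptotic properties, Section 4 examines optimality, and Section 5 concludes. The proofs are in the Appendix.

## 2. Estimation from prices and winners

For $x\in[0,1]^k$ put
$$\Gamma(x)=\prod_lx_l+\sum_j(1-x_j)\prod_{l\ne j}x_l .$$
This is the probability that at most one of $k$ independent events occurs, when the $j$th has probability $1-x_j$. Hence $\Gamma$ is non-decreasing and 1-Lipschitz in each coordinate. With $F=(F_1,\dots,F_k)$,
$$E\,I(Y\le y)=\Gamma(F(y)). \tag{2}$$
When $k=2$, (2) reads $E[I(Y>y)/\{1-F_2(y)\}]=1-F_1(y)$. This is the estimating equation of [7, 12] without covariates.

Let
$$p=\Big(\prod_lF_l\Big)^{1/2},\qquad h_j=H_j^{1/2},\qquad V(h,b)=h-b^2/h,$$
with $V(0,0)=0$. Then $p=h_jF_j^{1/2}$, and (1) becomes
$$dG_j=2V(h_j,p)\,dh_j. \tag{3}$$
The bidders are coupled in (3) only through the weight $p$. We therefore freeze $p$, solve the sample version of (3) for each $h_j$, and choose $p$ to satisfy the sample version of (2).

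Fix $\delta\in(0,1)$ and set
$$\kappa=\{\log(4kn/\delta)/n\}^{1/2}.$$
Let $Y_{(1)}<\dots<Y_{(n)}$ be the ordered prices. The algorithm is as follows.

1. Set $\hat p=0$, $\hat h_1=\dots=\hat h_k=\kappa$ and $m=1$.

2. Denote the current values of $\hat h_j$ by $h_j^-$. For a trial weight $b\ge0$, put $h_j[b]=\max(h_j^-,b)$ if $j$ did not win the auction with price $Y_{(m)}$. For the winner, let $h_j[b]$ be the unique root $h>\max(h_j^-,b)$ of
$$2(h-h_j^-)\,V(h,b)=1/n. \tag{4}$$
Put $F_j[b]=b^2/h_j[b]^2$.

3. Find $b$ such that
$$(m-1)/n<\Gamma(F[b])\le m/n. \tag{5}$$
Set $\hat p=b$ and $\hat h_j=h_j[b]$. If $m<n$, increase $m$ by one and return to Step 2.

We regard $\hat p$ and $\hat h_j$ as right-continuous step functions of the price. The estimator is
$$\hat F_j=\hat p^{\,2}/\hat h_j^{\,2}.$$
The starting value $\kappa$ plays the part of a few pseudo-observations for each bidder.

Step 3 is a monotone problem. Each $h_j[b]$ is continuous and non-decreasing in $b$. So is each $F_j[b]$; for the winner this follows from $1-F_j[b]=1/\{2nh(h-h_j^-)\}$ with $h=h_j[b]$. Thus $\Gamma(F[b])$ rises continuously from 0 at $b=0$ to 1 at $b=\max_jh_j^-$, and (5) has a solution. At the previous weight we have $\Gamma(F[b])\le(m-1)/n$, so $\hat p$ is non-decreasing.

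**Remark 1.** Since $h_j[b]\ge\max(\kappa,b)$, the increasing map $b\mapsto\Gamma(F[b])$ has Lipschitz constant at most $2k/\kappa$. If we search in $[0,\max_jh_j^-]$, the right endpoint grows by at most $(2n)^{-1/2}$ per auction. Bisection therefore solves (5) in $O(\log(kn))$ trials. The whole algorithm takes $O(nk\log(kn))$ arithmetic operations, counting the solution of the cubic (4) as one.

**Remark 2.** The fixed-point method of [4] also starts from (1), but recovers $F_j$ through the identity $F_j=(\prod_lH_l)^{1/(k-1)}/H_j$. We do not impose this identity and use (2) in its place. Proceeding in a single ordered pass is familiar from censored quantile regression (Peng and Huang [11]).

## 3. Finite-sample and asymptotic theory

We use two conditions.

- **C1.** The bids are independent and their distribution functions are continuous.
- **C2.** The bids take values in $[0,1]$ and have densities between $\alpha$ and $\beta$, where $0<\alpha<1<\beta$.

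The main result needs only C1. The bidders may have different supports, with gaps, and need not have densities.

**Theorem 1 (Finite-sample bound).** *Under C1, with probability at least $1-\delta$,*
$$\big|\hat F_j(y)^{1/2}-F_j(y)^{1/2}\big|\le\frac{66\,k}{\bar G(y)}\left\{\frac{\log(4kn/\delta)}{nH_j(y)}\right\}^{1/2}$$
*simultaneously for all $j$ and $y$ with $H_j(y)\bar G(y)>0$. The error $|\hat F_j(y)-F_j(y)|$ is at most twice this bound.*

Here $H_j(y)$ is the probability that all rivals of $j$ bid at most $y$, and $\bar G(y)$ is the probability that the price exceeds $y$. We take the effective support of bidder $j$ to be the interval
$$\{y:\ H_j(y)\ge\gamma_1,\ \bar G(y)\ge\gamma_2\}.$$
Theorem 1 gives accuracy $\varepsilon$ on all these intervals at once with
$$n=O\left(\frac{k^2}{\gamma_1\gamma_2^2\,\varepsilon^2}\log\frac{k}{\gamma_1\gamma_2\varepsilon\delta}\right) \tag{6}$$
auctions. The algorithm does not need to know $\gamma_1$ or $\gamma_2$. If a monotone estimate is wanted, taking the running maximum over the interval does not increase the uniform error.

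To state the limit law, let $(\mathbb G_1,\dots,\mathbb G_k)$ be the centered Gaussian process with covariance
$$E\,\mathbb G_j(s)\mathbb G_l(t)=I(j=l)G_j(s\wedge t)-G_j(s)G_l(t),$$
and let $\mathbb G=\sum_j\mathbb G_j$. Put $c_l=\sum_{i\ne l}(1-F_i)H_i$. For $u\in\mathbb R^k$ and $g\in\mathbb R$, define at each $y\in(0,1)$
$$\mathcal L_j(u,g)=F_j\left\{\frac{g+\sum_lc_lu_l/H_l}{\sum_lc_l}-\frac{u_j}{H_j}\right\}.$$
Let $U$ solve the linear Volterra system
$$U_j(y)=\int_0^y\frac{d\mathbb G_j}{1-F_j}+\int_0^y\frac{\mathcal L_j(U,\mathbb G)}{(1-F_j)^2}\,dG_j, \tag{7}$$
where the first integral is defined by integration by parts.

**Theorem 2 (Asymptotic normality).** *Assume C1 and C2, take $\delta=1/n$, and let $0<a_1<a_2<1$. Then (7) has a unique bounded solution on $[0,a_2]$, and*
$$n^{1/2}(\hat F_j-F_j)_{j\le k}\ \xrightarrow{d}\ \big(\mathcal L_j(U,\mathbb G)\big)_{j\le k}$$
*in the uniform norm on $[a_1,a_2]$. The limit is a centered Gaussian process.*

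## 4. Optimality

Two examples show that both restrictions defining the effective support are needed. In each, bidders who are not mentioned bid uniformly on $[-2,-1]$, and $\theta\in[0,1/2]$.

**Example 1.** Let $F_1(t)=t^{1+\theta}$ and $F_2(t)=t^{1-\theta}$ on $[0,1]$. Bidder 3 bids uniformly on $[-2,-1]$ with probability $q$, and uniformly on $[2,3]$ otherwise. When bidder 3 bids high, the price has distribution function $F_1F_2=t^2$ and says nothing about $\theta$.

**Example 2.** Let $F_1(t)=t^{1+\theta}$ on $[0,1]$. Bidder 2 bids uniformly on $[2,3]$ with probability $q$, and uniformly on $[-2,-1]$ otherwise. When bidder 2 bids low, the record says nothing about $\theta$.

**Theorem 3 (Lower bounds).** *Let $k\ge3$, $\gamma\le1/4$ and $\varepsilon\le1/20$. Suppose that an estimator is within $\varepsilon$ of $F_1(1/2)$ with probability at least $3/4$ in every model satisfying C1, $H_1(1/2)\ge\gamma$ and $\bar G(1/2)\ge1/8$. Then $n\ge c/(\gamma\varepsilon^2)$ for an absolute constant $c>0$. The same holds for the class with $H_1(1/2)\ge1/8$ and $\bar G(1/2)\ge\gamma$.*

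Thus the powers of $\varepsilon$ and $\gamma_1$ in (6) are optimal. On the whole support, exponential dependence on $k$ is unavoidable. The next result replaces the unspecified exponent of [4] by an explicit one, which is exact for $k\ge7$.

**Theorem 4 (Whole support).** *Assume C1 and C2, take $\delta=1/n$, and let $r=\max(k-1,6)$. There are constants $A,C,c>0$, depending only on $k,\alpha,\beta$, with the following properties.*

*(i) Let $x_n=A\kappa^{2/r}$, and let $\tilde F_j(y)$ be $\hat F_j$ evaluated at the point of $[x_n,1-x_n]$ nearest to $y$. For all large $n$, with probability at least $1-1/n$,*
$$\max_j\sup_y|\tilde F_j(y)-F_j(y)|\le C(\log n/n)^{1/r}.$$

*(ii) Every estimator has uniform error at least $cn^{-1/(k-1)}$, with probability at least $3/8$, in some model satisfying C1 and C2.*

## 5. Conclusion

Prices and winners suffice to estimate asymmetric bid distributions on their effective supports from polynomially many auctions, without smoothness or experimentation. Under regular densities the estimator has a Gaussian limit at the root-$n$ rate. Both results come from freezing one weight and determining it by a threshold equation.

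Some gaps remain. We do not know whether the factor $k^2$ in (6) is needed, and the optimal power of $1/\gamma_2$ lies between one and two. The whole-support exponent is not determined for $k\le6$. The constants have not been optimized, and we have not studied the estimator numerically.

## Appendix

Write $\eta=4\kappa$, $f_j=F_j^{1/2}$ and $v_j=V(h_j,p)$. Let $G_{nj}$ and $G_n$ be the empirical versions of $G_j$ and $G$. For $I=(s,t]$, with $s=-\infty$ allowed, put $h_j(I)=h_j(t)-h_j(s)$. We may assume $\kappa\le1/2$, since otherwise Theorem 1 is trivial.

The function $V(h,b)=(h-b)(1+b/h)$ decreases in $b$ and increases in $h$ with slope at least one. Since $(b+\Delta)/(h+\Delta)\ge b/h$, it follows that
$$V(h+\Delta+\kappa,\,b+\Delta)\ge V(h,b)+\kappa\qquad(0\le b\le h,\ \Delta>0). \tag{A.1}$$

The first lemma contains all the probability needed for Theorem 1. Enlarging a denominator to obtain an exponential moment bound, as in its first part, is the device of Neu [10].

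**Lemma A.1.** *There is an event $\mathcal E$ of probability at least $1-\delta$ on which the following hold for all $j$ and all intervals $I=(s,t]$:*

*(i) $\displaystyle\int_I\frac{dG_{nj}}{2(v_j+\kappa)}\le h_j(I)+3\kappa$;*

*(ii) $\displaystyle\int_I\frac{dG_{nj}}{2(v_j-\kappa)}\ge h_j(I)-3\kappa$, provided that $v_j>\kappa$ on $I$;*

*(iii) $\sup_y|G_n(y)^{1/2}-G(y)^{1/2}|\le2\kappa$.*

*Proof.* Let $N=\lceil1/\kappa\rceil$. Split the line into $N$ intervals of $dh_j$-mass $1/N$, and let $J$ be a union of consecutive cells.

Let $Z$ be the integral in (i) over $J$. By (3) and the inequality $e^z-1\le z/(1-z)$ for $z<1$,
$$Ee^{2n\kappa Z}=\Big\{1+\int_J\big(e^{\kappa/(v_j+\kappa)}-1\big)2v_j\,dh_j\Big\}^n\le e^{2n\kappa h_j(J)}.$$
Hence $P\{Z>h_j(J)+\kappa\}\le e^{-2n\kappa^2}$.

Next suppose that $v_j>\kappa$ on $J$, and let $Z'$ be the integral in (ii) over $J$. The inequality $1-e^{-z}\ge z/(1+z)$ gives $Ee^{-2n\kappa Z'}\le e^{-2n\kappa h_j(J)}$. Hence $P\{Z'<h_j(J)-\kappa\}\le e^{-2n\kappa^2}$.

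Any interval can be approximated from outside and from inside by such unions, with an error of at most $2\kappa$ in $dh_j$-mass. So (i) and (ii) hold if none of these deviations occurs.

For (iii), the Chernoff bound and the fact that Kullback–Leibler divergence dominates squared Hellinger distance give
$$P\{|G_n(y)^{1/2}-G(y)^{1/2}|>\kappa\}\le2e^{-n\kappa^2}$$
for each $y$. Apply this at points where $G^{1/2}$ is a multiple of $1/N$, and use monotonicity between them.

Finally, $N(N+1)\le3/\kappa^2\le3n/2$. The total failure probability is at most $(k+1)(3n/2)e^{-n\kappa^2}\le\delta$. ∎

The next lemma shows that an error in the frozen weight is not amplified.

**Lemma A.2.** *Let $b(\cdot)\ge0$ be a right-continuous step function that is zero before $Y_{(1)}$ and jumps only at observed prices. Let $\tilde h_j$ be generated by Step 2, starting from $\kappa$ and using the weights $b(Y_{(m)})$. On $\mathcal E$, for every $\Delta>0$, $y$ and $j$:*

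*(i) if $b\le p+\Delta$ on $(-\infty,y]$, then $\tilde h_j(y)\le h_j(y)+\Delta+\eta$;*

*(ii) if $b\ge p-\Delta$ on $(-\infty,y]$, then $\tilde h_j(y)\ge h_j(y)-\Delta-\eta$.*

*Proof.* (i) Since $h_j$ is non-decreasing, it suffices to treat $y=Y_{(m)}$. Put $Y_{(0)}=-\infty$. Let $m_0\in\{0,\dots,m\}$ be the last index at which $\tilde h_j\le h_j+\Delta+\kappa$; the index 0 has this property.

At every later price up to $y$ we have $\tilde h_j>b$, so $\tilde h_j$ moves only when $j$ wins. By (4) it then moves by $1/\{2nV(\tilde h_j,b)\}$. Moreover, by (A.1),
$$V(\tilde h_j,b)\ge V(h_j+\Delta+\kappa,\,p+\Delta)\ge v_j+\kappa.$$
Lemma A.1(i) bounds the total increase of $\tilde h_j$ on $I=(Y_{(m_0)},y]$ by $h_j(I)+3\kappa$. This proves (i).

(ii) Let $e=h_j-\Delta-\tilde h_j$. This function is right-continuous, jumps only downwards, and is negative near $-\infty$. Suppose $e(y)>\kappa$, and let $s=\sup\{t\le y:e(t)\le\kappa\}$. Then $e(s)\le\kappa$, and $e>\kappa$ on $I=(s,y]$.

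Since $\tilde h_j\ge b$, (A.1) gives on $I$
$$v_j>V(\tilde h_j+\Delta+\kappa,\,b+\Delta)\ge V(\tilde h_j,b)+\kappa\ge\kappa.$$
Each win of bidder $j$ in $I$ therefore raises $\tilde h_j$ by at least $1/\{2n(v_j-\kappa)\}$, and $\tilde h_j$ never decreases. Lemma A.1(ii) yields $e(y)\le e(s)+3\kappa\le\eta$. ∎

The last lemma measures how strongly the threshold equation reacts to the weight. Write $Q(x)=\{1-\Gamma(x)\}/\Gamma(x)$.

**Lemma A.3.** *(i) Let $x,x'\in(0,1]^k$ and $0<\lambda\le1$. If $1/x_j'-1\le\lambda(1/x_j-1)$ for all $j$, then $Q(x')\le\lambda Q(x)$.*

*(ii) Let $0<b\le d_j$, $x_j=(b/d_j)^2$, $\Delta>0$ and $w=\Delta/(b+\Delta)$. If $x'\in[0,1]^k$ satisfies*
$$x_j'\ge\Big(\frac{b+\Delta}{d_j+\Delta+\eta}\Big)^2\quad\text{for all }j,$$
*then*
$$\Gamma(x')\ge\Gamma(x)\exp\big[w\{1-\Gamma(x)-2k\eta/\Delta\}\big]. \tag{A.2}$$

*(iii) If in addition $b=\prod_jx_j^{1/2}$ and $\Delta\le1$, then*
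$$\Gamma(x')^{1/2}\ge e^{-k\eta/\Delta}\Delta/2. \tag{A.3}$$

*Proof.* (i) Let $e_m$ be the elementary symmetric polynomials in the odds $1/x_j-1$. Then $Q(x)=\sum_{m\ge2}e_m/(1+e_1)$. Multiplying all odds by $\lambda$ multiplies the numerator by at most $\lambda^2$ and the denominator by at least $\lambda$. The claim follows because $\Gamma$ is monotone.

(ii) Put $\tilde x_j=\{(b+\Delta)/(d_j+\Delta)\}^2$ and $z_j=(d_j-b)/b$. With $\lambda=1-w$,
$$1/\tilde x_j-1=2\lambda z_j+\lambda^2z_j^2\le\lambda(1/x_j-1).$$
Part (i) gives
$$\Gamma(\tilde x)\ge\frac{\Gamma(x)}{1-w\{1-\Gamma(x)\}}\ge\Gamma(x)e^{w\{1-\Gamma(x)\}}.$$
Also $x_j'\ge e^{-2w\eta/\Delta}\tilde x_j$. The formula for $\Gamma$ shows that $\Gamma(tx)\ge t^k\Gamma(x)$ for $t\in[0,1]$, and (A.2) follows.

(iii) We have $\tilde x_j^{1/2}=x_j^{1/2}/(1-w+wx_j^{1/2})$. For $s,t\in[0,1]$,
$$(1-w+ws)(1-w+wt)\le1-w+wst.$$
By induction,
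$$\prod_j\tilde x_j^{1/2}\ge\frac{b}{1-w+wb}=\frac{b+\Delta}{1+\Delta}\ge\frac\Delta2.$$
Now use $\Gamma(x')\ge\prod_jx_j'\ge e^{-2k\eta/\Delta}\prod_j\tilde x_j$. ∎

We shall apply (A.2) and (A.3) with $x=F(t)$, $b=p(t)$ and $d_j=h_j(t)$. They remain valid when $p(t)=0$. Indeed, with $x'$ at its lower bound, both sides are continuous functions of $F(t)\in[0,1]^k$.

### A.1. Proof of Theorem 1

Work on $\mathcal E$ and write $\hat\Gamma=\Gamma(\hat F)$. By (5), $|\hat\Gamma-G_n|\le1/n\le\kappa^2$. Lemma A.1(iii) then gives
$$|\hat\Gamma^{1/2}-G^{1/2}|\le\eta\quad\text{everywhere}. \tag{A.4}$$
Fix $y$ with $\bar G(y)>0$, and set
$$\Delta=\frac{8k\eta}{\bar G(y)},\qquad \rho=\frac\eta\Delta=\frac{\bar G(y)}{8k}\le\frac1{16}.$$
If $\Delta>1$ the asserted bound exceeds one, so assume $\Delta\le1$. We show that
$$|\hat p-p|\le\Delta\quad\text{and}\quad|\hat h_j-h_j|\le\Delta+\eta\qquad\text{on }(-\infty,y]. \tag{A.5}$$
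By Lemma A.2, only the first inequality needs proof.

*Upper bound.* Suppose that $\hat p>p+\Delta$ somewhere on $(-\infty,y]$. The first such point is an observed price $t$. At that step, consider the trial weight $b=p(t)+\Delta<\hat p(t)$ and put $x'=F[b]$. Lemma A.2(i) gives
$$x_j'\ge\Big\{\frac{p(t)+\Delta}{h_j(t)+\Delta+\eta}\Big\}^2.$$
Monotonicity in the trial weight and (A.4) give
$$\Gamma(x')^{1/2}\le\hat\Gamma(t)^{1/2}\le G(t)^{1/2}+\eta. \tag{A.6}$$

If $G(t)^{1/2}\le\Delta/4$, the right side is at most $5\Delta/16$. But (A.3) bounds the left side below by $e^{-1/8}\Delta/2>5\Delta/16$, a contradiction.

If $G(t)^{1/2}>\Delta/4$, then $p(t)+\Delta\le5G(t)^{1/2}$, because $p^2\le G$. With $w=\Delta/\{p(t)+\Delta\}$, inequalities (A.2) and (A.6) give
$$w\{\bar G(t)-2k\rho\}\le\log\frac{\Gamma(x')}{G(t)}\le\frac{2\eta}{G(t)^{1/2}}\le10w\rho.$$
Thus $\bar G(y)\le\bar G(t)\le(2k+10)\rho\le7k\rho$. This contradicts $\bar G(y)=8k\rho$.

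*Lower bound.* Suppose that $\hat p<p-\Delta$ somewhere on $(-\infty,y]$, and let $t$ be the infimum of such points. Since $p$ is continuous and $\hat p$ is non-decreasing and right-continuous, $t$ is finite, $\hat p(t)=p(t)-\Delta$, and $\hat p\ge p-\Delta$ on $(-\infty,t]$.

Now $G(t)^{1/2}\ge p(t)\ge\Delta>\eta$. By (A.4), $\hat\Gamma(t)>0$, and so $\hat p(t)>0$. Lemma A.2(ii) gives
$$f_j(t)=\frac{p(t)}{h_j(t)}\ge\frac{\hat p(t)+\Delta}{\hat h_j(t)+\Delta+\eta}.$$
Apply (A.2) with $b=\hat p(t)$, $d_j=\hat h_j(t)$ and $x'=F(t)$, so that $w=\Delta/p(t)$. Together with (A.4), this yields
$$w\{1-\hat\Gamma(t)-2k\rho\}\le\log\frac{G(t)}{\hat\Gamma(t)}\le-2\log(1-w\rho)\le3w\rho.$$
Also $|\hat\Gamma-G|\le2\eta\le2\rho$. Hence $\bar G(y)\le(2k+5)\rho<8k\rho$, again a contradiction. This proves (A.5).

Finally, with $\hat f_j=\hat p/\hat h_j\le1$, we have at $y$
$$h_j|\hat f_j-f_j|=|\hat f_j(h_j-\hat h_j)+\hat p-p|\le2\Delta+\eta\le\frac{66k\kappa}{\bar G(y)}.$$
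The event $\mathcal E$ does not depend on $y$, so the bound is simultaneous. The last assertion follows from $|\hat F_j-F_j|\le2|\hat f_j-f_j|$. ∎

### A.2. Proof of Theorem 2

On $(0,a_2]$, condition C2 bounds $1-F_j$ and $\bar G$ away from zero. It also gives
$$F_j\asymp y,\qquad H_j\asymp c_j\asymp y^{k-1},\qquad dG_j/dy=O(y^{k-2}).$$
Consequently $|\mathcal L_j(u,g)|\le Cy^{2-k}(|u|+|g|)$, and the second integral in (7) has bounded coefficients with respect to $dy$. By Picard iteration and Gronwall's inequality, (7) has a unique bounded solution. This solution is a bounded linear function of $(\mathbb G_j)_j$ in the uniform norm.

Let $y_0=n^{-\nu}$. Call a term *negligible* if it is $O_p\{n^{-3/4}(\log n)^{C'}y_0^{-C'}\}$ uniformly on $[y_0,a_2]$, with $C'$ depending only on $k$. Choose $\nu>0$ so small that the finitely many negligible terms below are $o_p(n^{-1/2})$ and $\kappa y_0^{-k}\to0$.

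By (A.5), with probability tending to one, $\hat p-p$ and $\hat h_j-h_j$ are $O(\kappa)$ uniformly on $[0,a_2]$. On $[y_0,a_2]$, each of $p$, $h_j$ and $h_j-p$ is at least a constant times $y_0^{k/2}$.

Put $U_{nj}=\hat h_j^2-H_j$ and $\zeta=\log(\hat p^2/p^2)$. Note that $c_l=F_l\,\partial_l\Gamma(F)$. Taylor expansion and (5) give, up to negligible terms,
$$\log(\hat F_j/F_j)=\zeta-U_{nj}/H_j,\qquad G_n-G=\sum_lc_l(\zeta-U_{nl}/H_l).$$
Eliminating $\zeta$, we obtain
$$\hat F_j-F_j=\mathcal L_j(U_n,G_n-G)+\text{negligible}. \tag{A.7}$$

On $[y_0,a_2]$ we have $\hat h_j>\hat p$, so $\hat h_j$ moves only when $j$ wins. By (4), $\hat h_j^2$ then increases by $1/\{n(1-\hat F_j)\}+O(n^{-2}y_0^{-k})$. Let $\phi_j=(1-\hat F_j)^{-1}-(1-F_j)^{-1}$. Summing the increments and subtracting (1) gives, up to a negligible term,
$$U_{nj}(y)=U_{nj}(y_0)+\int_{y_0}^y\frac{d(G_{nj}-G_j)}{1-F_j}+\int_{y_0}^y\phi_j\,dG_j+\int_{y_0}^y\phi_j\,d(G_{nj}-G_j). \tag{A.8}$$

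We claim that the last integral is negligible. We have $\sup|\phi_j|=O(\kappa y_0^{-k/2})$. The total variation of $\phi_j$ is $O(y_0^{-k})$, because $\hat F_j$ is a ratio of monotone functions.

By Bernstein's inequality and a union bound, the oscillation of $G_{nj}-G_j$ on intervals of length $n^{-1/2}$ is uniformly $O_p\{n^{-3/4}(\log n)^{1/2}\}$. Split $G_{nj}-G_j$ into its linear interpolant on a grid of that mesh and a remainder. The interpolant has total variation $O_p\{n^{-1/4}(\log n)^{1/2}\}$, and the remainder is uniformly $O_p\{n^{-3/4}(\log n)^{1/2}\}$. Bounding the first contribution directly and the second by integration by parts proves the claim.

By (A.7), $\phi_j=\mathcal L_j(U_n,G_n-G)/(1-F_j)^2$ up to a negligible term. Also
$$U_{nj}(y_0)=O_p\{\kappa h_j(y_0)+\kappa^2\}=o_p(n^{-1/2}).$$
Let $U_n^*$ solve (7) with $G_{nj}-G_j$ in place of $\mathbb G_j$. Then $U_n^*(y_0)=o_p(n^{-1/2})$: its first integral has variance $O\{G_j(y_0)/n\}$, and its second is $O_p(y_0n^{-1/2})$.

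Comparing (A.8) with the equation for $U_n^*$, Gronwall's inequality gives
$$\sup_{[y_0,a_2]}|U_n-U_n^*|=o_p(n^{-1/2}).$$
The theorem now follows from (A.7), Donsker's theorem and the continuous mapping theorem. ∎

### A.3. Proof of Theorem 3

Take $q=2\gamma$ and compare $\theta=0$ with $\theta=9\varepsilon$. In Example 1, both models have $H_1(1/2)\ge\gamma$ and $\bar G(1/2)\ge(1-2^{-1/2})/2>1/8$. In Example 2, both have $H_1(1/2)\ge1/2$ and $\bar G(1/2)\ge\gamma$.

In either example, the two values of $F_1(1/2)$ differ by
$$(1-2^{-9\varepsilon})/2\ge9\varepsilon/4>2\varepsilon.$$
An estimator with the stated accuracy therefore forces the two laws of the sample to be at total variation distance at least $1/2$.

Outside an event of probability $q$, the law of a record does not depend on $\theta$. By convexity and data processing, the Kullback–Leibler divergence of the first model from the second is at most $-q\log(1-81\varepsilon^2)\le162q\varepsilon^2$ per auction. Pinsker's inequality now gives $162nq\varepsilon^2\ge1/2$. ∎

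### A.4. Proof of Theorem 4

(i) Work on $\mathcal E$, and take $A\ge1$. For $y\in[1/2,1-x_n]$, $H_j(y)$ is bounded below and $\bar G(y)\ge\alpha^2x_n^2$. Theorem 1 gives an error of order $\kappa/x_n^2\le x_n$.

For $y\in[x_n,1/2]$, put $\theta=\kappa y^{-(k-1)/2}$. This is as small as we wish if $A$ is large. Since $h_j\asymp G^{1/2}\asymp y^{(k-1)/2}$ and $\bar G$ is bounded below, (A.4) and (A.5) give
$$\hat F_j/F_j=(\hat p/p)^2\{1+O(\theta)\},\qquad Q(\hat F)/Q(F)=1+O(\theta).$$

If $\hat F_j\ge F_j/\lambda$ for all $j$ and some $\lambda<1$, then Lemma A.3(i) gives $Q(\hat F)\le\lambda Q(F)$. Hence $\min_j\hat F_j/F_j\le1+O(\theta)$. Exchanging $F$ and $\hat F$ gives $\max_j\hat F_j/F_j\ge1-O(\theta)$. The $k$ ratios agree up to a factor $1+O(\theta)$, so each equals $1+O(\theta)$.

The error is therefore $O(\kappa y^{(3-k)/2})$. This is $O(x_n)$, by evaluation at $y=x_n$ when $k\ge3$ and at $y=1/2$ when $k=2$. Outside $[x_n,1-x_n]$, moving $y$ to the nearest endpoint adds at most $\beta x_n$.

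(ii) Let $x=(4kn)^{-1/(k-1)}$ and $a=\min(1-\alpha,\beta-1)$. In the first model all bids are uniform. In the second, change the density of bidder 1 to $1+a$ on $[0,x/2]$ and to $1-a$ on $(x/2,x]$. The two versions of $F_1$ are at uniform distance $ax/2$.

Couple the models so that bids differ only when bidder 1 bids at most $x$ in both. A record can then differ only if $Y\le x$, which has probability at most $kx^{k-1}=1/(4n)$. The laws of the two samples are thus within total variation distance $1/4$. Any estimator consequently has error at least $ax/4$, with probability at least $3/8$, in one of the two models. ∎
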